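# Integers with exactly $r$ divisors in a long or symmetric interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H_r(x,y,z)$ count the integers $n\le x$ with exactly $r$ divisors in $(y,z]$. We find its order of magnitude for $y^2\le z\le x^{1/2-c}$, which answers a question from the 2008 work of Ford. Unless $z$ is extremely large, the order is governed by the longest run of ones in the binary expansion of a divisor of $r$. For $r=10$, and for almost all $r$, no polynomial in $\log\log y$ and $\log\log z$ gives the order of $H_r(x,y,z)(\log z)/x$ throughout the range. We also answer Ford's question on the range $yz\ge x^{1-c}$ when $2y\le z\le x^{5/8}$, and we determine the transition at $yz=x$.

## 1. Introduction

Let $\tau(n;y,z)$ be the number of divisors of $n$ in $(y,z]$. Let $H(x,y,z)$ and $H_r(x,y,z)$ count the $n\le x$ with $\tau(n;y,z)\ge1$ and with $\tau(n;y,z)=r$, respectively. In 2008, Ford [2] found the order of $H(x,y,z)$ for all $x,y,z$. He also showed that the order of $H_r$ depends on the exponent $\nu(r)$ defined by $2^{\nu(r)}\,\|\,r$.

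**Theorem 1.1** (Ford [2, Theorems 4 and 5]). *Fix $r\ge1$, $c>0$ and $C>1$. If $y$ is large, $10y\le z\le y^C$, $z\le x^{5/8}$ and $yz\le x^{1-c}$, then*
$$\frac{H_r(x,y,z)}{H(x,y,z)}\asymp\frac{(\log\log(z/y))^{\nu(r)+1}}{\log (z/y)}.$$

Two of the five open problems listed in [2, §1] concern these hypotheses. Problem (ii) asks for the order of $H_r$ when $r\ge2$ and $z\ge y^C$. Problem (iii) asks for the order when $yz\ge x^{1-c}$.

We begin with Problem (ii). Throughout, we write
$$\nu=\nu(r),\qquad A=\log\log y,\qquad B=\log\frac{\log z}{\log y},\qquad \delta=1-\frac{1+\log\log2}{\log 2}.$$
For $r\ge 2$ and $y^2\le z\le\sqrt x$, the best earlier bounds known to us are those of Tenenbaum [8] and Ford [2]:
$$A^{\nu+1}+B\ll\frac{\log z}{x}H_r(x,y,z)\ll(\log y)^{1-\delta}(\log\log z)^{2r+1}.$$
Later work has dealt with shorter intervals. Ford and Tenenbaum [4] treat $z$ close to $y$, and Ford, Gabdullin and Pratt [3] count integers with at least $r$ divisors in $(y,2y]$, uniformly in a wide range of $r$.

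For $1\le t\le r$, let $\mathscr A_t$ be the set of integers $a$ with $P^+(a)\le y$, $\tau(a)=t$ and $\tau(a;y,\infty)\equiv r\pmod t$. Define
$$W_t(y):=\sum_{a\in\mathscr A_t}\frac1a,\qquad N_t:=\Big\lfloor\frac rt\Big\rfloor+1.$$
The sums $W_t(y)$ run over integers with fewer than $r$ prime factors, and they do not involve $x$ or $z$.

**Theorem 1.2.** *Fix $r\ge1$ and $c\in(0,1/2)$. Uniformly for $y\ge y_0(r,c)$ and $y^2\le z\le x^{1/2-c}$,*
$$H_r(x,y,z)\asymp\frac{x}{\log z}\Big(A^{\nu+1}+\sum_{t=1}^rW_t(y)B^{\nu(N_t)}\Big).$$

Let $\rho(r)$ be the length of the longest run of consecutive ones in the binary expansion of any divisor of $r$.

**Corollary 1.3.** *If in addition $\log\log z\le(\log y)^{1/r}$, then*
$$H_r(x,y,z)\asymp\frac{x}{\log z}\,A^{\nu(r)}\big(A+B^{\rho(r)}\big).\tag{1.1}$$

One might expect the order always to be $x/\log z$ times a polynomial in $\log\log y$ and $\log\log z$. As we recall it, this is the form of the conjecture in [2, §5] to which Problem (ii) refers. The next result decides when this holds. Put $\rho^*(r):=\max_{t\le r}\nu(N_t)$.

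**Corollary 1.4.** *If $\rho(r)=\rho^*(r)$, then (1.1) holds in the whole range of Theorem 1.2. Otherwise there is no polynomial $P$ such that $H_r(x,y,z)\asymp xP(\log\log y,\log\log z)/\log z$ in that range. The first alternative holds for $r\le9$. The second holds for $r=10$ and for a set of $r$ of density one.*

For example, $W_3(y)=\sum_{\sqrt y<p\le y}p^{-2}$ when $r=10$, and
$$H_{10}(x,y,z)\asymp\frac x{\log z}\Big(A^2+AB+\frac{B^2}{\sqrt y\,\log y}\Big).$$

The exponent of $B$ can drop once $z$ reaches $\sqrt x$. Call an integer $N$ *$\theta$-admissible* if there are positive reals $u_1,\dots,u_h$ with sum $1$ such that exactly $N$ of their $2^h$ subset sums are less than $\theta$, and none equals $\theta$. Define
$$\mathcal K(r):=\{\lfloor k/2^s\rfloor+1:\ k\mid r,\ k\text{ odd},\ 1\le 2^s\le k\}.$$
Then $\rho(r)=\max_{N\in\mathcal K(r)}\nu(N)$. Let $\rho_\theta(r)$ be the largest $j$ such that $N/2^j$ is $\theta$-admissible for some $N\in\mathcal K(r)$. Since $1$ is admissible and $2\in\mathcal K(r)$, we have $\rho_\theta(r)\ge1$.

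**Theorem 1.5.** *Fix $r\ge1$, $c>0$ and $\theta\in[1/2,1)$, and let $z=x^\theta$. Suppose that $y$ is large, $y^2\le z$, $yz\le x^{1-c}$ and $\log\log z\le(\log y)^{1/r}$. Then (1.1) holds with $\rho_\theta(r)$ in place of $\rho(r)$.*

Only powers of $2$ are $\frac12$-admissible, so $\rho_{1/2}(11)=1$, whereas $\rho(11)=2$. Hence Theorem 1.2 is false with $c=0$.

We turn to Problem (iii). Define
$$Y:=\min(y,x/z),\qquad\eta:=\log(z/y),\qquad w:=\big|\log(x/(yz))\big|.$$
Let $G(u):=u^\delta(\log(2/u))^{-3/2}$ for $0<u\le1$, and $G(u):=G(1)$ for $u>1$.

**Theorem 1.6.** *Fix $r\ge1$ and $C\ge1$. Uniformly for $Y\ge y_0(r,C)$ and $2\le z/y\le Y^C$,*
$$H_r(x,y,z)\asymp x\,G\Big(\frac{\eta}{\log Y}\Big)\,\frac{\big(\log(3+\min(w,\eta))\big)^{\nu+1}+\big(\log(3+\eta)\big)^{\nu}}{\eta}.$$

If $z\le x^{5/8}$ and $yz\ge x^{1-c}$ with $c<3/8$, then $Y\ge x^{3/8-c}$, so Theorem 1.6 applies whenever $z\ge2y$. As $w$ falls from $\eta$ to $0$, exactly one factor $\log(3+\eta)$ is lost. The special case $H_1(x,x^{1/4},x^{3/4})\asymp x/\log x$ appears in [2].

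*Remark.* We do not treat Problem (iii) for $z<2y$. When $z>x^{1/2-o(1)}$ and $z/y$ exceeds every fixed power of $Y$, we prove only Theorem 1.5, which is not uniform in $\theta$.

### Outline of the proofs

The corollaries follow from Theorem 1.2 and the next proposition, which is proved in Section 5.

**Proposition 1.7.** *Let $y$ be large and $1\le t\le r$.*

1. *We have $W_t(y)\ll A^\nu$.*
2. *If $N_t$ is even and $N_t\notin\mathcal K(r)$, then $W_t(y)\ll A^{2r}/\log y$.*
3. *If $N\in\mathcal K(r)$ and $2N\notin\mathcal K(r)$, then some $t$ satisfies $N_t=N$ and $W_t(y)\gg A^\nu$.*

*Proof of Corollary 1.3.* Apply part 3 to an $N$ with $\nu(N)=\rho(r)$. This gives the lower bound in (1.1) in the whole range of Theorem 1.2, and it shows that $\rho(r)\le\rho^*(r)$. By part 1, the terms with $N_t$ odd or $N_t\in\mathcal K(r)$ are $\ll A^\nu B^{\rho(r)}$. Since $\nu(N_t)\le r$ and $B\le(\log y)^{1/r}$, part 2 shows that the other terms are $\ll A^{2r}B^r/\log y\ll B$. ∎

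*Proof of Corollary 1.4.* The first assertion follows from the lower bound just noted and part 1 of the proposition.

Let $t$ be least with $\nu(N_t)=\rho^*(r)$. We claim that $W_t(y)>0$ for large $y$. This is clear if $t=1$. Otherwise $u:=r\bmod t$ is at most $t-2$, because $t\mid r+1$ would give $N_t\mid N_1$. Then $p^{t-1}\in\mathscr A_t$ for every prime $p\in(y^{1/(t-u)},y^{1/(t-u-1)}]$, which proves the claim.

Suppose that $P$ exists, and regard it as a polynomial in $A$ and $B$. Fixing $y$ and letting $z\to\infty$ shows that its degree in $B$ is $\rho^*(r)$. Along $B=e^{A/(2r)}$ we therefore have $|P|\gg B^{\rho^*(r)}$, while Corollary 1.3 gives $|P|\ll A^{\nu+1}B^{\rho(r)}$. Hence $\rho^*(r)=\rho(r)$.

For $r=1,\dots,9$, both functions take the values $1,1,2,1,1,2,3,1,2$. Also $\rho(10)=1$ and $\rho^*(10)=2$. If $4\le 4^j\le r$, then $t=\lfloor r/2^j\rfloor+1$ gives $N_t=2^j$, so $\rho^*(r)\ge j$. On the other hand, among integers with $h$ binary digits, a proportion at most $2h2^{-j}$ contain $j$ consecutive ones. Summing over their multiples, we find that $O(R(\log R)^22^{-j})$ integers $r\le R$ have $\rho(r)\ge j$. Taking $4^j\asymp\sqrt R$ completes the proof. ∎

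*Lower bounds.* We multiply a small factor, with a prescribed number of divisors, by a factor whose divisors are well separated. For Theorem 1.2 the second factor has boundedly many primes. For Theorem 1.6 it has about $\log(\log Y/\eta)/\log2$ primes. These obey a barrier condition, which isolates a divisor both from its neighbours and from the divisors about $e^w$ times as large. This adapts Ford's method of isolated divisors [2, §§9–12].

*Upper bounds.* A prime dividing $n$ exactly once doubles the number of divisors in $(y,z]$, unless it carries a divisor across an endpoint. So if $n$ has $\nu+1$ small primes of this kind, then it has a divisor close to $y$ or $z$, which is rare. When $yz\approx x$, the map $d\mapsto n/d$ supplies one further doubling.

### Notation

The letters $p,q$ denote primes. We write $P^+(n)$ and $P^-(n)$ for the largest and smallest prime factors of $n$, with $P^+(1)=1$ and $P^-(1)=\infty$. A prime factor $p$ of $n$ is *simple* if $p^2\nmid n$, and $\omega_1(n,T)$ counts the simple prime factors $p\le T$. The *squarefull part* of $n$ is what remains when the simple prime factors are removed. The set $\mathscr P(R,T)$ consists of the integers whose prime factors all lie in $(R,T]$, and
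$$\ell(R,T):=\log(3\log T/\log R).$$
Implied constants may depend on $r,c,C,\theta$ and on other parameters described as fixed.

## 2. Preliminary Lemmas

We use the prime number theorem and the following standard facts.

* If $T\ge2$ and $X\ge T^c$, then $O(X/\log T)$ integers $m\le X$ have $P^-(m)>T$. If $T$ is large and $X\ge2T$, then $\gg X/\log T$ of them lie in $(0.9X,X]$. See [2, Lemma 2.3].
* By the Brun–Titchmarsh inequality, $\sum_{U<p\le Ue^\sigma}1/p\ll\sigma/\log U$ for $U\ge\sqrt2$ and $\sigma\ge1/2$.
* There are $O(X/\sqrt S)$ integers $n\le X$ whose squarefull part exceeds $S$.

For $a\in\mathscr P(1,T)$, the integers with $T$-smooth part $a$ have density
$$\frac1a\prod_{p\le T}\Big(1-\frac1p\Big)\asymp\frac1{a\log T}.\tag{2.1}$$
Ford's estimate [2, Theorem 1(v)] gives
$$H(x,y,z)\asymp x\,G\Big(\frac{\log(z/y)}{\log y}\Big)\qquad(x>10^5,\ 100\le y\le\sqrt x,\ 2y\le z\le x).\tag{2.2}$$
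The function $G$ is nondecreasing, $G(u)\gg\min(u,1)$, and $G(vu)\ll v^{1/2}G(u)$ for $v\ge1$.

Let $n=fm$ with $(f,m)=1$. The divisors of $n$ are partitioned into the *$f$-blocks* $\{dd':d'\mid f\}$, one for each $d\mid m$. A block is *split* by an interval if it meets both the interval and its complement.

**Lemma 2.1.** *Let $0\le y<z$. If $\tau(f)\nmid\tau(n;y,z)$, then some $f$-block is split by $(y,z]$. If some $f$-block is split, then $n$ has a divisor in $(y,z]$ which is at most $fy$ or greater than $z/f$.*

*Proof.* Every block has $\tau(f)$ elements, and any two of them have ratio at most $f$. ∎

**Lemma 2.2.** *For fixed $i\ge0$ and for $3/2\le R\le T$,*
$$\sum_{\substack{f\in\mathscr P(R,T)\\ \omega_1(f,T)\le i}}\frac{\tau(f)}f\Big(1+\frac{\log f}{\log T}\Big)^3\ll\ell(R,T)^i.$$

*Proof.* Each $f$ is a squarefull number $s$ times at most $i$ primes from $(R,T]$. The sum of $\tau(s)(1+\log s)^3/s$ over squarefull $s$ converges. ∎

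Let $\mathscr R(R,Z)$ be the set of $m$ with $P^-(m)>R$ that have at most $r$ distinct prime factors up to $Z$. This set is closed under taking divisors.

**Lemma 2.3.** *Let $3/2\le R\le Z$ and $\ell=\ell(R,Z)$.*

1. *If $X\ge Z^c$, then $\mathscr R(R,Z)$ has $O(X\ell^r/\log Z)$ elements up to $X$.*
2. *If $X\ge Z^{1+c}$, $\sqrt Z\le U\le Z$ and $\sigma\ge1/2$, then $O(X\sigma\ell^{2r}/(\log Z)^2)$ of these elements have a divisor in $[Ue^{-\sigma},U]$.*

*Proof.* For a multiplicative function $g$ with values in $[0,1]$, Theorem 01 of [5] gives
$$\sum_{m\le X}g(m)\ll X\exp\Big(\sum_{p\le X}\frac{g(p)-1}p\Big).$$
Take $g(p^k)=0$ for $p\le R$, $g(p^k)=1/\ell$ for $R<p\le Z$, and $g(p^k)=1$ for $p>Z$. The right side is $O(X/\log Z)$, and $g\ge\ell^{-r}$ on $\mathscr R(R,Z)$. This proves part 1.

Part 2 follows from part 1 if $\sigma>\frac14\log Z$. Otherwise write $m=dd'$ with $d\in[Ue^{-\sigma},U]$. By part 1 there are $O(X\ell^r/(d\log Z))$ choices of $d'$. Part 1, applied on dyadic intervals, also gives $\sum 1/d\ll\sigma\ell^r/\log Z$. ∎

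Following [2], let $L(a;\sigma)$ be the measure of $\bigcup_{d\mid a}[\log d-\sigma,\log d)$. Then $L(ab;\sigma)\le\tau(b)L(a;\sigma)$ for all $a,b$, and $L(a;\sigma)\le L(ab;\sigma)$.

**Lemma 2.4.** *For $T\ge2$ and $\sigma\ge\log2$,*
$$\sum_{P^+(a)\le T}\frac{L(a;\sigma)}a\Big(1+\frac{\log a}{\log T}\Big)^3\ll(\log T)^2\Big(\frac\sigma{\log T}+G\Big(\frac\sigma{\log T}\Big)\Big).$$

*Proof.* Put $S_k=\sum_{P^+(a)\le T}L(a;\sigma)(\log a)^k/a$, which is finite. Inserting $\log a=\sum_{p^j\mid a}\log p$ gives, for $1\le k\le3$,
$$S_k\le\sum_{\substack{p\le T\\ j\ge1}}\frac{(j+1)\log p}{p^j}\sum_{P^+(b)\le T}\frac{L(b;\sigma)}b\big(\log (bp^j)\big)^{k-1}\ll S_{k-1}\log T+S_0(\log T)^k.$$
Thus $S_k\ll S_0(\log T)^k$, and it suffices to bound $S_0$. By the case $k=1$, the terms $a\le T^K$ make up at least half of $S_0$, for some absolute constant $K$. For these $a$,
$$L(a;\sigma)\le\sigma+\int_0^{K\log T}\mathbf 1\big[\tau(a;e^\xi,e^{\xi+\sigma})\ge1\big]\,d\xi.$$
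By (2.2), the integers with a divisor in $(e^\xi,e^{\xi+\sigma}]$ have density $O(G(\sigma/\xi))$; for $e^\xi<100$ this is trivial. So (2.1) yields
$$S_0\ll\log T\Big(\sigma+\int_0^{K\log T}G(\sigma/\xi)\,d\xi\Big)\ll\log T\,\big(\sigma+G(\sigma/\log T)\log T\big).\qquad∎$$

## 3. The Lower Bounds in Theorems 1.2 and 1.6

Let $k=2^ik_0$ be fixed, with $k_0$ odd. Let $\mathscr F(k,T)$ be the set of integers $f=2^{k_0-1}q_1\cdots q_i\le T$, where the $q_j$ are distinct odd primes. For large $T$,
$$\tau(f)=k\quad(f\in\mathscr F(k,T)),\qquad\sum_{f\in\mathscr F(k,T)}\frac1f\gg(\log\log T)^{\nu(k)}.\tag{3.1}$$
We need two further constructions. Both are proved in Section 7.

**Lemma 3.1.** *Fix $c\in(0,1/2)$ and integers $v\ge1$, $h\ge0$ with $2^{h-1}<v\le2^h$. There is $\varepsilon\in(0,c)$ such that, for each large $Z$, some set of squarefree integers $m\le Z^{1+c}$ with $\sum1/m\gg1$ has the following properties. Each $m$ has $h$ prime factors, all in $(Z^\varepsilon,Z]$. Each $m$ has exactly $v$ divisors up to $Z^{1-\varepsilon}$ and none in $(Z^{1-\varepsilon},Z]$.*

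Call a divisor $D$ of $b$ *$(\sigma,w)$-isolated* if no other divisor $D'$ of $b$ has $\log(D'/D)$ within $\sigma$ of $0$ or of $w$. Let $I(b)$ be the number of such $D$.

**Lemma 3.2.** *Uniformly for $\sigma\ge1$, $T\ge2$ and real $w$,*
$$\sum_{\substack{b\le T\\ P^-(b)>e^\sigma}}\frac{I(b)}b\gg\Big(\frac{\log T}\sigma\Big)^2G\Big(\frac\sigma{\log T}\Big).$$

### 3.1. Long intervals

If $z\le y^C$ with $C$ fixed, then $B\asymp1$, and Theorem 1.2 follows from Theorem 1.1, (2.2) and Proposition 1.7(1). We may therefore assume that
$$z\ge y^C,\qquad x\ge z^{1+2c},\tag{3.2}$$
where $C$ is as large as we wish.

We first obtain the term $A^{\nu+1}$, using only (3.2). Let $\lambda$ run over the powers of $2$ between a large constant and $\frac1{10}\log y$. Consider $a=fg$ with
$$f\in\mathscr F(r,e^{\lambda/2}),\qquad P^-(g)>e^{3\lambda},\qquad ye^\lambda<a\le ye^{2\lambda}.$$
The divisors of $a$ below $a/y$ are exactly those of $f$. Taking complementary divisors gives $\tau(a;y,z)=r$. For each $f$ we have $\sum1/g\gg1$, and different $\lambda$ give different $a$. Hence
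$$\sum\frac1a\gg\sum_\lambda(\log\lambda)^\nu\gg A^{\nu+1}.$$
Multiplying $a$ by any integer up to $x/a$ that is free of primes $p\le z$, we get
$$H_r(x,y,z)\gg xA^{\nu+1}/\log z.\tag{3.3}$$

Now fix $t\le r$ and put $j=\nu(N_t)$. Take $m$ and $\varepsilon$ from Lemma 3.1, with $v=N_t/2^j$ and $Z=z$. Consider $n=afmg\le x$, where $a\in\mathscr A_t$, $f$ is a product of $j$ distinct primes from $(y,z^{\varepsilon/(2r)}]$, and $P^-(g)>z$. This representation of $n$ is unique.

Since $a\le y^r$, we have $af\le z^\varepsilon$ when $C$ is large. Thus $\tau(n;0,z)=t2^jv=tN_t$. Also $\tau(n;0,y)=t-(r\bmod t)$, so $\tau(n;y,z)=r$. In Theorem 1.2 we have $x\ge z^{2+4c}$, so $x/(afm)\ge2z$, and there are $\gg x/(afm\log z)$ choices of $g$. Since $\sum1/f\gg B^j$, we obtain $\gg xW_t(y)B^j/\log z$ integers. With (3.3), this is the lower bound in Theorem 1.2.

### 3.2. Symmetric intervals

Let $\eta_0$ be a large constant, and let $w_0$ be large in terms of $\eta_0$. If $w<w_0$, replace $x$ by $xe^{-2w_0}$ and $C$ by $C+1$. This does not increase $H_r$, and it changes the claimed bound only by a constant factor. So we may assume that $w\ge w_0$.

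For $n\in(0.9x,x]$, the map $d\mapsto n/d$ exchanges the intervals $(y,z]$ and $[n/z,n/y)$. Call them $I_1$ and $I_2$, where $I_1$ has the smaller left endpoint. The left endpoints lie in $(0.9Y,Y]$ and $(0.9Ye^w,Ye^w]$, respectively.

Put $\eta_1=\min(\eta/2,\frac1{10}\log Y)\asymp\eta$. Below we choose a number $\sigma\asymp\eta$ and a set of integers $a\le Y^{1/10}$ with $\eta+\log a+1\le\sigma$. For each $a$ we also choose a set $J(a)\subseteq[-\eta_1,\log a]$, which is a disjoint union of intervals of length at least $1/4$. Consider $n=abpm\in(0.9x,x]$, where:

1. $b\le Y^{1/10}$ and $P^-(b)>e^\sigma$;
2. $\log(Y/(pD))\in J(a)$ for some $(\sigma,w)$-isolated divisor $D$ of $b$;
3. $P^-(m)>Y^{C+2}$ if $x>Y^{3C+10}$, and otherwise $m$ is a prime different from $p$.

Here $Y^{0.8}\le p\le Y^{1.1}$, and $m\ge Y^{0.7}$ because $x\ge2Y^2$. So $n$ determines $a$ and $b$, and leaves at most two choices of $p$. Isolation then determines $D$. There are $\gg x/(abp\log Y)$ choices of $m$, and for given $a,b,D$ we have $\sum1/p\gg\operatorname{meas}J(a)/\log Y$. By Lemma 3.2, the number of such $n$ is
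$$\gg\frac x{\eta^2}\,G\Big(\frac\eta{\log Y}\Big)\sum_a\frac{\operatorname{meas}J(a)}a.\tag{3.4}$$

We claim that
$$\tau(n;y,z)=\sum_{i=1}^2\#\{d\mid ab:pd\in I_i\}=\sum_{i=1}^2\#\{d\mid a:pDd\in I_i\}.\tag{3.5}$$
To see this, count the divisors of $n$ in $I_1$. The divisors of $ab$ lie to the left of both intervals, so their complementary divisors lie to the right of both. If $x>Y^{3C+10}$, then every divisor in $I_1$ divides $abp$, and $I_2$ lies to the right of $abp$. If instead $m$ is prime, then $md\in I_1$ exactly when $p(ab/d)\in I_2$. This gives the first equality.

Next suppose that $pD'd\in I_1\cup I_2$, with $D'\mid b$ and $d\mid a$. By condition 2, $\log(D'/D)$ is within $\eta+\log a+1$ of $0$ or $w$. Hence $D'=D$, which gives the second equality.

*The case $\eta\le\eta_0$.* Fix a large $R>e^{\eta_0}$, and let $a$ be one fixed product of $r$ distinct primes from $(R,1.01R]$. Take $J(a)=[\log(0.7R),\log(0.9R)]$ and $\sigma=\eta_0+\log a+1$. The interval $I_1/(pD)$ has left endpoint in $(0.63R,0.9R]$ and right endpoint in $(1.26R,R^2)$. So it contains exactly $r$ divisors of $a$. The interval $I_2/(pD)$ contains none, provided that $w_0\ge\log a$. Now (3.4) gives the required bound.

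*The case $\eta>\eta_0$.* Take $\sigma=2\eta$. Let $k$ be $r$ or $r/2$, and let $\lambda\le\eta_1/12$ run over large powers of $2$. Consider $a=fg$ with
$$f\in\mathscr F(k,e^{\lambda/2}),\qquad P^-(g)>e^{3\lambda},\qquad g\le e^{\eta_1/2}.$$
For each $\lambda$ that produces $a$, place the interval $[\log a-2\lambda,\log a-\lambda)$ in $J(a)$. These intervals are disjoint. Since $\sum1/g\gg\eta/\lambda$, each $\lambda$ contributes $\gg\eta(\log\lambda)^{\nu(k)}$ to the sum in (3.4).

We have $pDa=Ye^s$ with $\lambda<s\le2\lambda$, and this lies below the right endpoints of $I_1$ and $I_2$. Replacing $d$ by $a/d$, we see that the two terms of (3.5) count the divisors of $a$ below $e^{s+\vartheta_1}$ and below $e^{s-w+\vartheta_2}$, where $\vartheta_1,\vartheta_2\in[0,1]$. The first count is $k$. The second is $0$ if $\lambda\le w/3$, and it is $k$ if $\lambda>2w$.

Taking $k=r$ and $\lambda\le\min(w/3,\eta_1/12)$, we find that the sum in (3.4) is $\gg\eta(\log\min(w,\eta))^{\nu+1}$. This suffices if $r$ is odd or $w>\sqrt\eta$. Otherwise we may also take $k=r/2$ and $2\sqrt\eta<\lambda\le\eta_1/12$, which gives $\gg\eta(\log\eta)^\nu$. The lower bound in Theorem 1.6 follows.

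## 4. The Upper Bounds in Theorems 1.2 and 1.6

### 4.1. Long intervals

The following lemma is proved in Section 8.

**Lemma 4.1.** *Fix $i\ge0$. Let $3/2\le R\le Z$, $X\ge Z^{1+c}$, $K\ge1$ and $\mathscr M\subseteq\mathscr R(R,Z)\cap[1,X]$. Suppose that whenever $m\in\mathscr M$ and $Q\le Z^{1/4}$ is a product of $i+1$ distinct simple prime factors of $m$, the integer $m$ has a divisor in $[Z/Q^K,Z]$. Then*
$$|\mathscr M|\ll KX\,\ell(R,Z)^i/\log Z.$$

For $N\le r+1$, Lemma 2.1 allows us to take $i=\nu(N)$ and $K=1$. We obtain
$$\#\{m\le X:P^-(m)>R,\ \tau(m;0,Z)=N\}\ll\frac{X\,\ell(R,Z)^{\nu(N)}}{\log Z}\qquad(X\ge Z^{1+c}).\tag{4.1}$$

A $y$-smooth integer exceeding $y^j$ has a divisor in $(y^j,y^{j+1}]$. So if $a$ is $y$-smooth and $\tau(a;y,\infty)=u$, then $a\le y^{u+1}$. Apply Theorem 1.1 to $H_u(x,y,y^{u+1})$, let $x\to\infty$, and use (2.1). This gives
$$\sum_{\substack{P^+(a)\le y\\ \tau(a;y,\infty)=u}}\frac1a\ll A^{\nu(u)+1}\qquad(1\le u\le r).\tag{4.2}$$

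Assume (3.2), with $y^{r+2}\le z^c$. Let $\tau(n;y,z)=r$, and write $n=am$ with $P^+(a)\le y<P^-(m)$. Then $a\le y^{r+1}$, $m\in\mathscr R(y,z)$ and $x/a\ge z^{1+c}$. Putting $u=\tau(a;y,\infty)$, we have
$$r=u+\sum_{D\mid m,\ D>1}\tau(a;0,z/D).\tag{4.3}$$
Note that $\ell(y,z)\asymp B$ and $B^{2r}\log y\ll\log z$.

*Case 1: $m$ has a divisor in $(z/y^{r+1},z]$.* By Lemma 2.3(2), there are $O(x/(a\log z))$ such $m$ for each $a$. If $2^{\nu+1}\nmid u$, we sum over $a$ by (4.2). If $\omega_1(a,y)\le\nu$, we sum by Lemma 2.2. In both cases the total is $O(xA^{\nu+1}/\log z)$.

Otherwise let $Q$ be the product of the $\nu+1$ smallest simple prime factors of $a$, and let $q$ be the largest of these. Since $2^{\nu+1}\nmid r-u$, some term $\tau(a;0,z/D)$ in (4.3) is not divisible by $\tau(Q)$. By Lemma 2.1, $a$ has a divisor $d\in(z/(DQ),z/D]$. That term is at most $r$, so $d$ is one of the $r$ smallest divisors of $a$. Moreover $m$ has the divisor $D\in(z/(dQ),z/d]$. By Lemma 2.3(2), the number of $m$ is
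$$\ll\frac{xB^{2r}\log q}{a(\log z)^2}.$$
Apply Lemma 2.2 to the part of $a$ composed of primes below $q$. This gives
$$\sum_a\frac{\log q}a\ll\sum_{q\le y}\frac{\log q}q\cdot A^\nu\cdot\frac{\log y}{\log q}\ll A^{\nu+1}\log y.$$
So Case 1 contributes $O(xA^{\nu+1}/\log z)$.

*Case 2: $m$ has no divisor in $(z/y^{r+1},z]$.* Put $N=\tau(m;0,z)$ and $t=\tau(a)$. Then (4.3) reads $r=u+t(N-1)$, where $0\le u<t$. If $N=1$, then $u=r$ and $P^-(m)>z$, so (4.2) bounds the contribution by $O(xA^{\nu+1}/\log z)$. If $N\ge2$, then $t\le r$, $a\in\mathscr A_t$ and $N=N_t$.

We have shown that, under (3.2),
$$H_r(x,y,z)\ll\frac{xA^{\nu+1}}{\log z}+\sum_{t\le r}\sum_{a\in\mathscr A_t}\#\{m\le x/a:P^-(m)>y,\ \tau(m;0,z)=N_t\}.\tag{4.4}$$
Inserting (4.1) completes the proof of Theorem 1.2.

### 4.2. Symmetric intervals

Put $\Gamma=G(\eta/\log Y)/\eta$, so that $\Gamma\gg1/\log Y$. The integers $n\le x/\sqrt Y$ are therefore negligible. Let $X=x/2^k\ge x/\sqrt Y$ with $k\ge0$. Let $\mathscr N(i,\lambda)$ be the set of $n\in(X/2,X]$ such that

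* $\tau(n;y,z)=r$ and $\omega_1(n,e^\lambda)\le i$;
* some divisor of $n$ in $(y,z]$ is within a factor $e^{(2\nu+2)\lambda}$ of $y$ or $z$.

The second condition is automatic if $\lambda>\eta/2$. The next lemma is proved in Section 8.

**Lemma 4.2.** *For $0\le i\le\nu$ and $1/2\le\lambda\le\eta$, we have $|\mathscr N(i,\lambda)|\ll X\Gamma(\log(\lambda+2))^i$.*

Let $n\in(X/2,X]$ satisfy $\tau(n;y,z)=r$. Let $\lambda_i(n)$ be the largest $\lambda\in\{\frac12,1,2,4,\dots\}$ with $\lambda\le\eta$ and $\omega_1(n,e^\lambda)\le i$. It exists because $e^{1/2}<2$. Either $\lambda_i(n)>\eta/2$, or $n$ has $i+1$ simple prime factors up to $e^{2\lambda_i(n)}$. Lemma 2.1 therefore shows that $n\in\mathscr N(\nu,\lambda_\nu(n))$.

Put $w'=\min(\eta,\,1+|\log(X/(yz))|)$. By Lemma 4.2, the number of $n$ with $\lambda_\nu(n)\le w'$ is
$$\ll X\Gamma(\log(3+w'))^{\nu+1}.$$
For every other $n$ we have $w'<\eta$ and $\omega_1(n,e^{w'})\le\nu$. We divide these $n$ into three classes.

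1. Suppose that some divisor $d\in(y,z]$ has $n/d\notin(y,z]$. Then $d<n/z\le ye^{w'}$ or $d\ge n/y\ge ze^{-w'}$. Hence $n\in\mathscr N(\nu,w')$.
2. Suppose that $n$ has at most $\nu$ simple prime factors in total. Then $n\in\mathscr N(\nu,\eta)$.
3. In the remaining case, let $Q$ be any product of $\nu$ distinct simple prime factors of $n$. Then $n/Q$ is not a square, so $d\mapsto n/d$ pairs off the $Q$-blocks and fixes none of them. This map also preserves the set of divisors in $(y,z]$. If no block were split, the interval would contain $r/2^\nu$ blocks, which is impossible because this number is odd. So some block is split. It follows that $\nu\ge1$ and $n\in\mathscr N(\nu-1,\lambda_{\nu-1}(n))$.

By Lemma 4.2, each class has $O(X\Gamma(\log(3+\eta))^\nu)$ elements. Since $w'\le\min(w,\eta)+k+1$, summing over $k$ completes the proof of Theorem 1.6.

## 5. Proof of Proposition 1.7 and Theorem 1.5: Binary Digits

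*Proof of Proposition 1.7.* Every $a\in\mathscr A_t$ has $\tau(a;0,y)=v$, where $v=t-(r\bmod t)$.

(1) Such an $a$ has at most $\nu(t)$ simple prime factors, so Lemma 2.2 gives $W_t\ll A^{\nu(t)}$. Next take $R=3/2$ and $Z=y$ in (4.1), and let $X\to\infty$. By (2.1) we get $W_t\ll A^{\nu(v)}$. Since $v\equiv-r\pmod t$, we have $\min(\nu(t),\nu(v))\le\nu$.

(2) Write $t=2^st_0$ with $t_0$ odd. Suppose that $t_0\mid r$, say $r/t_0=2^\nu k$. Then $N_t=\lfloor2^{\nu-s}k\rfloor+1$, which is odd if $s<\nu$ and lies in $\mathcal K(r)$ otherwise. So the hypothesis implies that $t_0\nmid r$.

Write $a=fm$, where $f$ is the squarefull part. Then $t_0\mid\tau(f)$, so $\tau(f)\nmid v$. By Lemma 2.1, some $f$-block is split by $(0,y]$, so $m$ has a divisor in $(y/f,y]$. Lemma 2.3(2) with $X\to\infty$, together with (2.1), gives
$$\sum\frac1m\ll \frac{A^{2r}\log f}{\log y}.$$
The sum of $(\log f)/f$ over squarefull $f$ converges, and part 2 follows.

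(3) Write $N=\lfloor k/2^s\rfloor+1$, with $k$ an odd divisor of $r$ and $2^s\le k$. We have $k\bmod2^s<2^{s-1}$, since otherwise $s\ge1$ and $2N=\lfloor k/2^{s-1}\rfloor+1\in\mathcal K(r)$. Put $t=2^sr/k$, so that $N_t=N$. Take $m$ and $\varepsilon$ from Lemma 3.1 with $h=s$, $Z=y$ and $2^s-(k\bmod2^s)$ in place of $v$. Then $fm\in\mathscr A_t$ for every $f\in\mathscr F(r/k,y^\varepsilon)$. Now apply (3.1). ∎

*Proof of Theorem 1.5.* If $z\le y^C$, then $w\asymp\eta\asymp\log x$ and $B\asymp1$, so Theorem 1.6 gives the result. We may therefore assume (3.2), with $c$ small in terms of $\theta$. Put $j=\rho_\theta(r)$.

For the lower bound, choose $N\in\mathcal K(r)$ such that $N/2^j$ is admissible, and let $u_1,\dots,u_h$ witness this. By the maximality of $j$ we have $2N\notin\mathcal K(r)$. Take $t$ from Proposition 1.7(3), and fix a small $\varepsilon>0$. Consider
$$n=afp_1\cdots p_h\in(x/2,x],$$
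where $a\in\mathscr A_t$ and $f$ is a product of $j$ distinct primes from $(y,x^{\varepsilon/(2r)}]$. The $p_i$ are distinct primes with $|\log p_i/\log x-u_i|\le\varepsilon$ for $i<h$.

Then $af\le x^\varepsilon$ and $\log p_h/\log x=u_h+O(\varepsilon)$. Hence $\tau(n;0,z)=tN$, and $\tau(n;y,z)=r$ as in Section 3.1. Each $n$ has $O(1)$ such representations, so we obtain $\gg xA^\nu B^j/\log x$ integers. Together with (3.3), this proves the lower bound.

For the upper bound we use (4.4). The terms with $N_t$ odd or $N_t\notin\mathcal K(r)$ contribute $O(x(A^\nu+B)/\log z)$, by (4.1) and the proof of Corollary 1.3. By Proposition 1.7(1), it remains to show that for $N_t\in\mathcal K(r)$ and $a\in\mathscr A_t$ the number of $m$ is $O(xB^j/(a\log z))$.

Suppose first that $p^2\mid m$ for some $p>y$. We use Lemma 2.3(1) for $p\le z^{1/4}$, and the trivial bound for larger $p$. The number of such $m$ is
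$$\ll\frac xa\Big(\frac{B^r}{y\log z}+z^{-1/4}\Big),$$
which is acceptable because $B^r\le\log y$. The integers $m\le z^{1+c/2}$ are also negligible.

So let $m\in(X/2,X]$ be squarefree, where $X=x/(a2^k)\ge z^{1+c/2}$. Let $Q\le z^{1/4}$ be a product of $j+1$ prime factors of $m$, and put $m_1=m/Q>1$. The interval $[zm_1/x,z]$ contains both $z/Q$ and $m_1^\theta$.

Suppose that $m_1$ has no divisor in this interval. Then $N_t=2^{j+1}\tau(m_1;0,z)$. The numbers $\log p/\log m_1$, for $p\mid m_1$, then show that $N_t/2^{j+1}$ is admissible. This contradicts the definition of $j$.

Since $a\le y^r<Q^r$, we have $zm_1/x\ge z/Q^{r+k+2}$. Lemma 4.1 therefore applies with $i=j$ and $K=r+k+2$. It bounds the number of $m$ by $O((k+1)XB^j/\log z)$. Summing over $k$ finishes the proof. ∎

## 6. Barriers for a Poisson Walk

We condition a walk to stay nonnegative and then bound the expected number of its returns to low levels. This device is implicit in Ford's work [2, Lemma 4.9]. Schlitt [7, Lemma 6.2] makes it explicit for uniform order statistics. We prove the version that we need.

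**Lemma 6.1.** *Let $g_1,g_2,\dots$ be independent Poisson variables of mean $1$, and let $S_j=j-(g_1+\dots+g_j)$. There is an absolute constant $K$ such that, for every $k\ge1$, the following hold together with probability $\gg k^{-3/2}$:*
$$S_1,\dots,S_k\ge0,\qquad S_k=0,\qquad\sum_{j\le k}2^{-S_j}\le K,\qquad\sum_{j\le k}g_j2^{j-k}\le K.\tag{6.1}$$

*Proof.* For $l\ge0$, let $\pi(j,l)=\mathbb P(S_1,\dots,S_j\ge0,\ S_j=l)$. Let $\pi'(j,l)$ be the probability that the walk started at $l$ stays nonnegative for $j$ steps and ends at $0$.

The cycle lemma [1] concerns a sequence of integers, each at most $1$, with sum $l+1>0$. It says that exactly $l+1$ of its cyclic shifts have all partial sums positive. A positive path begins with a step $+1$, which here has probability $1/e$. Therefore
$$\pi(j,l)=e\,\frac{l+1}{j+1}\,\mathbb P(S_{j+1}=l+1).$$
Stirling's formula now gives
$$\pi(j,l)\ll\frac{l+1}{(j+1)^{3/2}},\qquad\pi(k,0)\asymp k^{-3/2},\qquad\pi((l+1)^2,l)\gg(l+1)^{-2}.$$
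Joining paths gives $\pi((l+1)^2,l)\,\pi'(j,l)\le\pi((l+1)^2+j,0)$. Hence $\pi'(j,l)\ll(l+1)^2(j+1)^{-3/2}$.

Let $E$ be the event defined by the first two conditions in (6.1). Then
$$\mathbb P(S_j=l\mid E)=\frac{\pi(j,l)\,\pi'(k-j,l)}{\pi(k,0)}\ll\frac{(l+1)^3}{(1+\min(j,k-j))^{3/2}}.$$
So $\sum_j2^{-S_j}$ has conditional expectation $O(1)$.

Next put $i=k-j$. Using $\pi'(i,l)\le\mathbb P(S_i=-l)$ and $k\le(i+1)(j+1)$, we also get
$$\mathbb P(S_j=l\mid E)\ll(i+1)^{3/2}(l+1)\,\mathbb P(S_i=-l).$$
Since $\mathbb ES_i^2=i$, it follows that $\mathbb E(S_j+1\mid E)\ll(i+1)^{5/2}$. On $E$ we have $g_j\le S_{j-1}+1$, so $\sum_jg_j2^{j-k}$ also has conditional expectation $O(1)$. Markov's inequality completes the proof. ∎

## 7. Proof of the Lower Bound Lemmas

*Proof of Lemma 3.1.* If $h=0$, take $m=1$. Otherwise put $\gamma=c/2^{h+1}$ and
$$u_i=2^{i-1}\gamma\quad(1\le i<h),\qquad u_h=1-\big(v-2^{h-1}-\tfrac12\big)\gamma.$$
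The subset sums are $j\gamma$ and $u_h+j\gamma$, for $0\le j<2^{h-1}$. Exactly $v$ of them are less than $1$, and all are at distance at least $\gamma/2$ from $1$. Take $\varepsilon=\gamma/4$, and take all $m=p_1\cdots p_h$ with $|\log p_i/\log Z-u_i|\le\gamma/(8h)$. These ranges of primes are disjoint, and each has reciprocal sum $\gg1$. ∎

*Proof of Lemma 3.2.* Let $M$ be a large absolute constant, and let $k$ be the largest integer with $\sigma2^{k+2M}\le\log T$. If $k<1$, the term $b=1$ suffices. Otherwise, for $1\le j\le k$, let $\mathscr D_j$ be the set of primes with
$$\sigma2^{M+j-1}<\log p\le\sigma2^{M+j}.$$
Then $\mu_j:=\sum_{p\in\mathscr D_j}1/p=\log2+O(2^{-M-j})$.

Fix a vector $(g_1,\dots,g_k)$ satisfying (6.1), and note that $g_j\le j$. Choose independent random primes $p_1,\dots,p_k$, with the first $g_1$ from $\mathscr D_1$, the next $g_2$ from $\mathscr D_2$, and so on. A prime $p\in\mathscr D_j$ is chosen with probability $1/(\mu_jp)$. Write $p_i\in\mathscr D_{j(i)}$ and $b=p_1\cdots p_k$.

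By (6.1), $\log b\le K\sigma2^{M+k}\le\log T$. The probability that two of the primes coincide is $O(\sum_jj^2\exp(-2^{M+j-1}))$, which is at most $1/4$.

Fix $\mathcal S\subseteq\{1,\dots,k\}$, and let $D=\prod_{i\in\mathcal S}p_i$. For each $i$, there are $2^{i-1}$ subsets $\mathcal S'$ with $\max(\mathcal S\triangle\mathcal S')=i$. Let $D'$ be the product over one such subset, and fix every prime except $p_i$. If $\log(D'/D)$ is within $\sigma$ of $0$ or $w$, then $\log p_i$ lies in one of two intervals of length $2\sigma$. This has probability $O(2^{-M-j(i)})$, uniformly in $w$. Summing over $\mathcal S'$ gives a total probability
$$\ll2^{-M}\sum_{i\le k}2^{i-j(i)}\ll2^{-M}\sum_{j\le k}2^{-S_j}\le K2^{-M}.$$
For large $M$, this total probability is at most $1/4$.

Thus, for each $\mathcal S$, the probability that $b$ is squarefree and $D$ is isolated is at least $1/2$. A squarefree $b$ arises from $\prod g_j!$ ordered tuples. The chosen vector therefore contributes
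$$\gg2^k\prod_{j\le k}\frac{\mu_j^{g_j}}{g_j!}\gg\frac{(2\log2)^k}{g_1!\cdots g_k!}$$
to $\sum I(b)/b$. By Lemma 6.1, the sum of $1/\prod g_j!$ over the permitted vectors is $\gg e^kk^{-3/2}$. Since $2e\log2=2^{2-\delta}$ and $2^k\asymp(\log T)/\sigma$, the lemma follows. ∎

## 8. Proof of the Upper Bound Lemmas

*Proof of Lemma 4.1.* We may assume that $c\le1$. Put $\varepsilon=c/(8i+8)$ and $\ell=\ell(R,Z)$. If $R>Z^\varepsilon$, the result follows from Lemma 2.3(1). Otherwise discard the $O(XZ^{-c/8})$ integers whose squarefull part exceeds $Z^{c/4}$.

For each remaining $m\in\mathscr M$, let $T$ be the largest of $R,R^2,R^4,\dots$ such that $T\le Z^\varepsilon$ and $\omega_1(m,T)\le i$. Write $m=fm'$, with $f\in\mathscr P(R,T)$ and $m'\in\mathscr R(T,Z)$. Then $f\le Z^{c/2}$.

Only one value of $T$ has $T^2>Z^\varepsilon$. For this value $\ell(T,Z)\ll1$, and Lemmas 2.3(1) and 2.2 bound its contribution by $O(X\ell^i/\log Z)$.

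For the other values of $T$, the integer $m$ has $i+1$ simple prime factors up to $T^2$. Their product is at most $T^{2i+2}\le Z^{1/4}$. By hypothesis, $m'$ then has a divisor in $[Z/(fT^{(2i+2)K}),Z]$. By Lemmas 2.3(2) and 2.2, the contribution of $T$ is
$$\ll\sum_f\frac Xf\cdot\frac{(\log f+K\log T)\,\ell(T,Z)^{2r}}{(\log Z)^2}\ll\frac{KX\ell^i}{\log Z}\cdot\frac{\log T}{\log Z}\,\ell(T,Z)^{2r}.$$
The ratios $\log T/\log Z$ form a geometric progression in $(0,1]$. Hence the sum over $T$ of $(\log T/\log Z)\,\ell(T,Z)^{2r}$ is $O(1)$. ∎

*Proof of Lemma 4.2.* We use the factorization $n=apb$ of [2]. The resulting logarithmic weight is removed much as in [6, Lemma 2.2].

Discard the $O(XY^{-1/8})$ integers whose squarefull part exceeds $Y^{1/4}$. Put $T_0=Y^{1/(10i+10)}$. For each remaining $n\in\mathscr N(i,\lambda)$, the $\min(e^\lambda,T_0)$-smooth part of $n$ is at most $Y^{0.35}$.

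If $e^\lambda>T_0$, then $\lambda\asymp\eta\asymp\log Y$. The sieve bound and Lemma 2.2 give $O(X(\log\log Y)^i/\log Y)$ integers, as required. Assume from now on that $e^\lambda\le T_0$.

Call a divisor $d$ of an integer $a$ *exposed* if at least one of the intervals $[d,de^{\eta/2}]$ and $[de^{-\eta/2},d]$ contains at most $r$ divisors of $a$. For divisors of the first kind, the intervals $[\log d,\log d+\eta/2]$ cover each point at most $r$ times. The same argument applies to the second kind. So the number $E(a)$ of exposed divisors satisfies
$$E(a)\le4rL(a;\eta)/\eta.\tag{8.1}$$

Let $d\in(y,z]$ be the divisor of $n$ given by the definition of $\mathscr N(i,\lambda)$. One of the two intervals above lies inside $(y,z]$, so $d$ is an exposed divisor of $n$. By symmetry, so is $n/d$. Both are at least $\sqrt Y/2$, and the smaller is at most $\min(z,x/y)\le Y^{C+1}$.

Label these two divisors $d_1,d_2$ so that $p:=P^+(d_1)\le P^+(d_2)$. Then $p\le Y^{C+1}$, and $p>e^\lambda$ because $d_1>Y^{0.35}$. Let $b$ be the part of $d_2$ composed of primes at least $p$, and write $n=apb$. Then
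$$P^+(a)\le p\le P^-(b),\qquad b\ge p,\qquad\omega_1(a,e^\lambda)\le i,\qquad ap\ge\sqrt Y/2.$$
Given $a$ and $p$, there are $O(X/(ap\log p))$ choices of $b$.

The number $d_1/p$ is an exposed divisor of $a$. Also $\log d_1$ is within $O(\lambda)$ of the logarithm of one of $y$, $z$, $X/y$, $X/z$. For fixed $a$, this confines $\log p$ to $O(E(a))$ intervals of length $O(\lambda)$.

Divide the range of $p$ into intervals $(\sqrt T,T]$, where $T=Y^{(C+1)/2^j}\ge\max(2,e^\lambda)$. On such an interval $\sum1/(p\log p)\ll\lambda E(a)/(\log T)^2$. Moreover $\log (aT)\gg\log Y$, so we may insert the factor $(\log(aT)/\log Y)^3$. By (8.1), the contribution of $T$ is
$$\ll\frac{X\lambda\log T}{\eta(\log Y)^3}\sum_{\substack{P^+(a)\le T\\ \omega_1(a,e^\lambda)\le i}}\frac{L(a;\eta)}a\Big(1+\frac{\log a}{\log T}\Big)^3.\tag{8.2}$$

Write $a=fg$, with $f\in\mathscr P(1,e^\lambda)$ and $g\in\mathscr P(e^\lambda,T)$, and use $L(a;\eta)\le\tau(f)L(g;\eta)$. By Lemma 2.2, the sum over $f$ is $O((\log(\lambda+2))^i)$.

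For the sum over $g$, note that $L(g;\eta)\le L(f'g;\eta)$ for every $f'\in\mathscr P(1,e^\lambda)$, and that $\sum1/f'\gg\lambda$. The sum over $g$ is therefore $O(1/\lambda)$ times the sum in Lemma 2.4. It follows that (8.2) is
$$\ll\frac{X(\log(\lambda+2))^i}\eta\Big(\frac{\log T}{\log Y}\Big)^3\Big(\frac\eta{\log T}+G\Big(\frac\eta{\log T}\Big)\Big)\ll X\Gamma(\log(\lambda+2))^i\Big(\frac{\log T}{\log Y}\Big)^2.$$
In the last step we used $\eta\le C\log Y$ and the properties of $G$ listed after (2.2). Summing this geometric series over $T$ proves the lemma. ∎

## Index of symbols

| Symbol | Meaning | Definition |
|---|---|---|
| $A$, $B$ | $\log\log y$ and $\log(\log z/\log y)$ | Section 1 |
| $\nu(r)$ | Exponent of $2$ in $r$ | Section 1 |
| $\mathscr A_t$, $W_t(y)$, $N_t$ | Smooth parts, their reciprocal sum, and $\lfloor r/t\rfloor+1$ | Before Theorem 1.2 |
| $\rho$, $\rho^*$, $\rho_\theta$ | Exponents of $B$ | Section 1 |
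| $\mathcal K(r)$ | Binary prefixes of odd divisors of $r$, increased by one | Before Theorem 1.5 |
| $Y$, $\eta$, $w$, $G$ | Parameters for symmetric intervals | Before Theorem 1.6 |
| $\mathscr R(R,Z)$ | Integers with no prime factor up to $R$ and at most $r$ up to $Z$ | Section 2 |
| $L(a;\sigma)$ | Measure covered by intervals at the logarithms of the divisors | Section 2 |
| $I(b)$ | Number of $(\sigma,w)$-isolated divisors | Section 3 |

## References

1. A. Dvoretzky and Th. Motzkin, *A problem of arrangements*, Duke Math. J. **14** (1947), 305–313.
2. K. Ford, *The distribution of integers with a divisor in a given interval*, Ann. of Math. (2) **168** (2008), 367–433.
3. K. Ford, M. R. Gabdullin and K. Pratt, *Integers with many divisors in a dyadic interval*, arXiv:2611.15534.
4. K. Ford and G. Tenenbaum, *The distribution of integers with at least two divisors in a short interval*, Q. J. Math. **58** (2007), 187–201.
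5. R. R. Hall and G. Tenenbaum, *Divisors*, Cambridge Tracts in Mathematics 90, Cambridge University Press, 1988.
6. D. Koukoulopoulos, *Localized factorizations of integers*, Proc. London Math. Soc. **101** (2010), 392–426.
7. J. Schlitt, *Multiplication tables for integers with restricted prime factors*, arXiv preprint, March 2026.
8. G. Tenenbaum, *Un problème de probabilité conditionnelle en arithmétique*, Acta Arith. **49** (1987), 165–187.
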